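\documentclass[superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{The precision limit of rational solutions to the Gross-Pitaevskii vortex equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The profile of a quantized vortex in the Gross-Pitaevskii equation is usually represented by rational functions whose accuracy is checked numerically. We determine the exact asymptotic limit of this accuracy. For every winding number, the smallest uniform error of a rational function of degree $n$ on the whole half-line is $\exp[-(\pi^2+o(1))\,n/\ln n]$. Approximants attaining this rate are constructed from a contour integral. They have no poles on the physical axis, and the number of digits they require in the connecting parameter is at most proportional to the number of digits they deliver. No Pad\'e scheme can converge at a faster rate. The obstruction is an infinite array of complex branch points, which also excludes a wide class of closed forms for the profile.
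\end{abstract}

\maketitle

\section{Introduction}

Quantized vortices carry the circulation of a superfluid. In a dilute condensate they are described by the Gross-Pitaevskii equation (GPE) \cite{GP}. The straight vortex in a uniform background enters both perturbation theory and the initial data of simulations, so a compact and accurate formula for its profile is needed.

Rational functions have long served this purpose \cite{Berloff,CarrClark,Rorai,Caliari}. The most precise ones known to us are the two-point Pad\'e approximants of Peng, Deng, Lou and Wang \cite{Peng}. By scanning the truncation orders and comparing with a numerical solution, they found errors of about $10^{-3}$, $10^{-8}$ and $10^{-14}$ at degrees $6$, $18$ and $56$ for unit winding number. They also observed that a higher order need not reduce the error, and that the result is very sensitive to the connecting parameter. Their work leaves open the ultimate precision of rational solutions and the existence of an exact formula. To our knowledge, no rate of convergence has been proved for any of these schemes.

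General approximation theory does not decide the matter. The sharp geometric rates of Parfenov \cite{Parfenov} and of Gonchar and Rakhmanov \cite{GR} (see also \cite{BSY}) concern functions analytic on the whole set of approximation, while the vortex profile is singular at infinity. The standard treatment of an endpoint singularity by clustered poles gives errors $\exp(-c\sqrt n)$ \cite{GT}.

In this paper we prove that the optimal error is $\exp[-(\pi^2+o(1))n/\ln n]$, and we construct approximants which attain it. Several earlier ideas are used. Makino \cite{Makino} showed that movable singularities of the vortex equation contain logarithms, except at winding number $1/3$, where the equation reduces to Painlev\'e II. Arrays of singularities along antistokes directions were described for generic systems by Costin and Costin \cite{CC}. Our upper bound adapts Parfenov's estimate for products of Hankel singular values. Our lower bound uses the potential-theoretic approach of Eremenko and Sodin to Nevanlinna's second main theorem \cite{ES,EFS}.

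The paper is organized as follows. The results are stated in Sec.~\ref{Sec:results}. In Sec.~\ref{Sec:complex} the profile is continued to the complex plane. The approximants are constructed in Sec.~\ref{Sec:construct}, and their error and optimality are established in Sec.~\ref{Sec:error}. A summary is given in Sec.~\ref{Sec:summary}. One inequality is proved in Appendix~\ref{Sec:local}.

\section{The vortex profile and its rational approximation}
\label{Sec:results}

A static vortex with integer winding number $s\ge1$ has a wave function proportional to $f(\eta)e^{is\varphi}$, where $\eta$ is the radius in units of the healing length. The GPE becomes
\begin{equation}
f''+\frac1\eta f'+\Big(1-\frac{s^2}{\eta^2}\Big)f-f^3=0. \label{ode}
\end{equation}
There is a unique positive solution with $f\sim k_s\eta^s$ at the origin and $f(\infty)=1$, and it is analytic at every point of $[0,\infty)$ \cite{Herve}. The number $k_s$ is the connecting parameter.

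The degree of $R=P/Q$ in lowest terms is $\max(\deg P,\deg Q)$. The best accuracy available at degree $n$ is
\begin{equation}
E_n=\inf_{\deg R\le n}\|f-R\|,\qquad \|f-R\|=\sup_{\eta\ge0}|f(\eta)-R(\eta)| .
\end{equation}

\begin{theorem}\label{main}
For every integer $s\ge1$, and with either real or complex coefficients,
\begin{equation}
\lim_{n\to\infty}\frac{\ln n}{n}\,\ln\frac1{E_n}=\pi^2 .
\end{equation}
Equivalently, the least degree giving accuracy $\varepsilon$ is $(\pi^{-2}+o(1))\ln(1/\varepsilon)\ln\ln(1/\varepsilon)$.
\end{theorem}

\begin{theorem}\label{closed}
The profile satisfies no nontrivial polynomial equation $\sum_{j=0}^d b_jf^j=0$ whose coefficients are meromorphic in a sector $|z|>\rho$, $|\arg z|<\pi/2+\delta$ with $\delta>0$.
\end{theorem}

Theorem \ref{closed} excludes every algebraic combination of powers of $\eta$, of $\ln\eta$, and of exponential, hyperbolic, Bessel, elliptic or Painlev\'e I and II functions of powers of $\eta$.

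Below, $z$ denotes the complexified radius, and $C$ denotes constants which may change from line to line.

\section{Continuation of the profile to the complex plane}
\label{Sec:complex}

Equation \eqref{ode} has a formal solution $1-\hat w$ with $\hat w=\sum_{l\ge1}a_lz^{-2l}$. It obeys
\begin{equation}
\hat w=1-\Big[1-\frac{s^2}{z^2}-\frac{\hat w''+\hat w'/z}{1-\hat w}\Big]^{1/2}.
\end{equation}
The series $1-\sqrt{1-x}=x/2+\cdots$ has positive coefficients. By induction all $a_l$ are positive, with $a_1=s^2/2$ and $a_{l+1}\ge2l^2a_l$. So the formal solution diverges.

The first order system for $(f-1,f')$ is analytic at $z=\infty$, and its linear part has eigenvalues $\pm\sqrt2$. The formal solution of such a system is Borel summable in every direction other than those of the eigenvalues \cite{Braaksma}. Hence \eqref{ode} has a solution $f_+$ for large $|z|$ in $-\pi/2<\arg z<3\pi/2$ such that, on each closed subsector and for all $K\ge1$,
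\begin{equation}
|f_+(z)-A_K(z)|\le\Big(\frac{CK}{|z|}\Big)^{2K},\qquad A_K(z)=1-\sum_{l<K}a_lz^{-2l}. \label{gevrey}
\end{equation}
In particular $a_l\le(Cl)^{2l}$.

To compare $f$ with $f_+$ we introduce
\begin{equation}
\zeta=z+\frac{\ln z}{2\sqrt2}-x_0,\qquad \xi=z^{-1/2}e^{-\sqrt2z}=e^{-\sqrt2(\zeta+x_0)},
\end{equation}
where the real number $x_0$ is fixed below. Up to affine changes, $\zeta$ is the classical map $e^u+u$ of the strip $|\im u|<\pi$. It sends $\mathbb C\setminus(-\infty,0]$ conformally onto the plane with two horizontal half-lines, running to the left, removed. The positive axis goes to the real axis. For large $b$, the half-plane $\re\zeta\ge b$ corresponds to a region where $|z|$ is large and $|\arg z|<3\pi/4$.

\begin{lemma}\label{half}
For some $b>0$ the profile is holomorphic in $\re\zeta\ge b$, with $|f|\le2$. In the upper half of this region
\begin{equation}
f=f_++\xi\,\big[c+O(|z|^{-1}+|\xi|)\big],\qquad c\ne0. \label{trans}
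\end{equation}
\end{lemma}

\pf
Substituting $f=f_++\xi Y$ in \eqref{ode} gives
\[
Y''-2\sqrt2\,Y'=\mathcal N(z,Y)\equiv\Lambda Y+3f_+\xi Y^2+\xi^2Y^3,\qquad
\Lambda=3(f_+^2-1)+\frac{s^2-1/4}{z^2}=O(z^{-2}).
\]
On the real axis $u=f-f_+$ tends to zero and solves $u''+u'/z=(2+o(1))u$, so it decays exponentially. Then $v=z^{1/2}u$ solves $v''=(2+\text{an integrable function})\,v$. Levinson's theorem \cite{CL} shows that $Y$ has a finite limit $c$. Therefore
\[
Y(z)=c+\frac1{2\sqrt2}\int_0^\infty(1-e^{-2\sqrt2\tau})\,\mathcal N\big(z+\tau,Y(z+\tau)\big)\,d\tau .
\]
Consider this equation in the region $\re\zeta>b$, $\im z>-1$. Along each ray $z+\tau$ we have $d\re\zeta/d\tau\ge1/2$. On the ball $\sup|Y-c|\le1$ of holomorphic functions, the integral and its Lipschitz constant are thus $O(|z|^{-1}+|\xi|)$. For large $b$ the contraction principle gives the continuation and the expansion \eqref{trans}. The lower half follows by reflection.

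Suppose $c=0$. Then $f_+=f$ is real on the positive axis. The functions $\overline{f_+(\bar z)}$ and $f_+(e^{i\pi}z)$ both satisfy \eqref{gevrey} on a sector wider than $\pi$, so they coincide by Watson's uniqueness theorem. It follows that $f_+(z)=f_+(e^{i\pi}z)$. Thus $f_+$ is a bounded single-valued function of $z^2$ near infinity, and its expansion converges. This is a contradiction.
\eop

We now choose $x_0$ and a real $y_0$ so that $c\,\xi=2e^{-\sqrt2(\zeta-iy_0)}$, and put
\begin{equation}
y_k=y_0+\sqrt2\pi k,\qquad t=\zeta-iy_k,\qquad \mathcal P=i\sqrt2\pi\mathbb Z .
\end{equation}
The set $\mathcal P$ consists of the poles of $f_\infty(t)=\coth(t/\sqrt2)$.

\begin{lemma}\label{wall}
(i) On any compact subset of the universal cover of $\mathbb C\setminus\mathcal P$, the continuation of $f$ from $\re t>b$ exists for large $k$, and it tends to $f_\infty$ as $k\to+\infty$.

(ii) Fix $t_0\in\mathcal P$, a circle $|t-t_0|=r\le1$, a point of the cover above this circle, and an integer $j\ge1$. After $j$ turns along the circle, the Cauchy data of $f$ change by at least ${\rm const}\cdot k^{-4}$ for large $k$, with a positive constant.
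\end{lemma}

\pf
As $k\to\infty$, Eq.~\eqref{ode} in the variable $t$ tends locally uniformly to $f''+f-f^3=0$. By Lemma \ref{half}, every limit of $f$ in $\re t>b$ is a solution of the form $1+2e^{-\sqrt2t}+O(e^{-2\sqrt2\re t})$. The first integral $2f'^2=(1-f^2)^2$ identifies it with $f_\infty$. Continuous dependence of solutions along paths proves (i).

For (ii), let $z_*$ correspond to $t_0$. Put $h=2/(3z_*)$, so that $|h|$ is of order $1/k$. The substitution $z=z_*(1+h\tau)^{3/2}$, $f=(1+h\tau)^{-1/2}v(\tau)$ gives $\tau=t-t_0+o(1)$ and
\begin{equation}
v''=v^3-\Big[1+h\tau-\frac{\kappa h^2}{(1+h\tau)^2}\Big]v,\qquad\kappa=\frac{9s^2-1}4\neq0 .
\end{equation}
The bracket equals $(1-\kappa h^2)+(h+2\kappa h^3)\tau-3\kappa h^4\tau^2+O(h^5)$. Keeping its first two terms gives a rescaled Painlev\'e II equation, all of whose solutions are meromorphic in the plane \cite{GLS}. Let $v_0$ be the solution of that equation with the same initial data as $v$. Along the $j$-fold circuit $v=v_0+h^4(V+o(1))$, where
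\[
V''=(3f_\infty^2-1)V+3\kappa\tau^2f_\infty
\]
and $V$ has zero initial data. Hence $(V'f_\infty'-Vf_\infty'')'=3\kappa\tau^2f_\infty f_\infty'$. Since $f_\infty\sim\sqrt2/\tau$, the right side has residue $-6\kappa$. After $j$ turns, $V'f_\infty'-Vf_\infty''=-12\pi i\kappa j\ne0$, while $v_0$ has returned to its initial data.
\eop

Theorem \ref{closed} follows at once. A polynomial equation of degree $d$ persists under continuation inside the sector. For large $k$ the sector contains any fixed neighborhood of $\zeta=iy_k$. By Lemma \ref{wall}, making $0,1,\dots,d$ turns there gives $d+1$ distinct germs which solve the equation. This is impossible.

\section{Rational approximants from a contour integral}
\label{Sec:construct}

Fix an angle $\pi/4<\theta<\pi/2$. Constants in this section may depend on $\theta$. For large $n$ put
\begin{equation}
L=10\,n/\ln n,\qquad K=\lceil L\rceil,\qquad T=C_1L,
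\end{equation}
where $C_1$ is a sufficiently large constant. The construction has three steps.

First we split the profile. Take a contour made of the rays $\arg z=\pm\theta$, $|z|\ge\rho$, with $\rho$ fixed and large, and of a compact arc which joins them and passes closely around $[0,\rho]$. Since $f-1=O(z^{-2})$ in the sector,
\begin{equation}
f(\eta)=1+\frac1{2\pi i}\int\frac{f(z)-1}{z-\eta}\,dz,\qquad\eta\ge0 .
\end{equation}
On the rays, \eqref{gevrey} and \eqref{trans} give $|f-A_K|\le(CK/|z|)^{2K}+Ce^{-|z|\cos\theta}$. We may therefore replace $f$ by $A_K$ for $|z|>T$, at a cost $O(e^{-L})$. That part of the contour can then be moved onto the arc $|z|=T$, $|\arg z|\ge\theta$, where $A_K$ is uniformly bounded. Thus, uniformly in $\eta\ge0$,
\begin{equation}
f=1+g_0+g_1+g+O(e^{-L}).
\end{equation}
Here $g_0$, $g_1$ and $g$ come from the inner arc, the outer arc, and the two segments $\rho\le|z|\le T$.

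The functions $g_0(\eta)$ and $g_1(T\eta)$ are holomorphic and uniformly bounded in a fixed neighborhood of $[0,\infty]$ on the Riemann sphere. We expand $g_0$ and $g_1$ in Chebyshev polynomials of $(\eta-1)/(\eta+1)$ and $(\eta-T)/(\eta+T)$, respectively. Truncation at degree $O(L)$ gives rational functions $\tilde g_0,\tilde g_1$ with errors $O(e^{-L})$.

Second, we discretize $g$. Put $\eta=-p^2$ with $p$ imaginary, and $z=-\omega^2$ with $\re\omega>0$. Then
\begin{equation}
g=\frac1{2\pi i}\int\big[f(-\omega^2)-1\big]\Big(\frac1{\omega+p}+\frac1{\omega-p}\Big)d\omega ,
\end{equation}
where $\arg\omega=\pm\beta$, $\beta=(\pi-\theta)/2$, and $\sqrt\rho\le|\omega|\le\sqrt T$. Cut both segments symmetrically into dyadic pieces. The integrand is holomorphic and $O(|\omega|^{-5})$ in a neighborhood of each piece of proportional size. Gauss-Legendre quadrature with $O(L)$ nodes on each piece therefore gives
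\begin{equation}
g=H(p)+H(-p)+O(e^{-L}),\qquad H(p)=\sum_l\frac{m_l}{p+\omega_l},\qquad\sum_l|m_l|\le C .
\end{equation}
The rational function $H$ is real, and its poles lie in the left half-plane.

Finally we reduce the degree of $H$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of the Hankel operator $\Gamma$ on $L^2(0,\infty)$ with kernel $\sum_lm_le^{-\omega_l(x+x')}$. Balanced truncation is a finite matrix computation which yields, for each $j$, a real rational function $H_j$ of degree at most $j$ with $|H-H_j|\le2\sum_{l>j}\sigma_l$ on the imaginary axis \cite{Glover}. Our approximants are
\begin{equation}
R_j(\eta)=1+\tilde g_0(\eta)+\tilde g_1(\eta)+H_j(p)+H_j(-p). \label{approx}
\end{equation}
This symmetrization is as in the Carath\'eodory-Fej\'er method \cite{TG}. The last two terms form an even function of $p$, which has degree at most $j$ in $\eta$. Hence
\begin{equation}
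\deg R_j\le j+CL,\qquad\|f-R_j\|\le4\sum_{l>j}\sigma_l+Ce^{-L}. \label{err}
\end{equation}
In particular $R_j$ has no pole on $[0,\infty]$.

\begin{lemma}\label{sing}
We have $\sigma_1=O(1)$, $\sum_{l>10n}\sigma_l=O(e^{-L})$, and
\begin{equation}
\sigma_1\sigma_2\cdots\sigma_n\le\exp\big[-(\pi\theta-o(1))\,n^2/\ln n\big]. \label{prod}
\end{equation}
\end{lemma}

\pf
Write $\Gamma=J^{\rm T}J$ with $(J\psi)_l=\sqrt{m_l}\int_0^\infty e^{-\omega_lx}\psi(x)\,dx$. Then $\|J\|^2\le\sum_l|m_l|/(2\re\omega_l)\le C$. Let $\varsigma_l$ be the singular values of $J$. After a Laplace transform, $J$ is a weighted evaluation map on the Hardy space of the right half-plane. The multiples of a Blaschke product $B$ of degree $2j$ form a subspace of codimension $2j$, and multiplication by $B$ is an isometry. So $\varsigma_{2j+1}\le\|J\|\max_l|B(\omega_l)|$.

Place the zeros of $B$ at $e^{u\pm i\beta}$, where $u$ runs over $j$ equally spaced points of $[-A,\frac12\ln T+A]$. Then $-\ln|B(\omega_l)|=\sum_u\gamma(u-\ln|\omega_l|)$, with
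\[
\gamma(u)=\ln\left|\frac{(e^u+1)(e^u+e^{2i\beta})}{(e^u-1)(e^u-e^{2i\beta})}\right|\ge0,\qquad\int_{-\infty}^\infty\gamma(u)\,du=\pi\theta .
\]
The integral follows from $\int_0^\infty\ln|(r-e^{ia})/(r-1)|\,dr/r=a(2\pi-a)/2$ for $0\le a\le2\pi$.

For $j\ge\sqrt n$ the spacing of the points is $(1+o(1))\ln n/(2j)$, which tends to zero. Bound the sum from below by a Riemann sum of $\min(\gamma,A)$ over $[-A,A]$, and then let $A$ grow. This gives
\[
\varsigma_l\le\exp[-(\pi\theta-o(1))\,l/\ln n]\quad\text{uniformly for }l\ge3\sqrt n .
\]
The first two claims follow from $\sigma_l\le\|J\|\varsigma_l$ and $\pi\theta>2$. Horn's inequality $\prod_{l\le n}\sigma_l\le\prod_{l\le n}\varsigma_l^2$ gives \eqref{prod}.
\eop

\section{Error estimation and the precision limit}
\label{Sec:error}

\subsection{A lower bound for all rational functions}

In this subsection $R=P/Q$ is any rational function of degree at most $n$ with $\|f-R\|\le e^{-L}$, and $L$ is an arbitrary large number. We show that
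\begin{equation}
L\ln L\le(\pi^2+o(1))\,n\qquad(L\to\infty). \label{lower}
\end{equation}
Regard all functions as functions of $\zeta=x+iy$, and define
\begin{equation}
\mu=\frac1{2\pi}\Delta\big[\ln|Q|+\ln\max(|P|,|Q|)\big],\qquad
w=\ln\frac{3\max(|P|,|Q|)}{|P-fQ|}\quad(x\ge b).
\end{equation}
The measure $\mu$ is positive, and its total mass is at most $2n$. We have $w\ge0$ and $\Delta w\le2\pi\mu$, and $w\ge L$ on the real axis.

The key fact is that $w$ can be large near the branch points only if $\mu$ has enough mass there. For $M>\max(b,1)$ put $\alpha=\pi/(2M^2)$. Let $\chi(y)=\cos\alpha y$ for $|y|\le M^2$ and $\chi=0$ otherwise. With $a_+=\max(a,0)$, set
\[
\phi(x+iy)=\alpha^{-1}\sinh[\alpha(M-|x|)_+]\,\chi(y),\qquad\Omega=\{|x|<M+10,\ |y|<M^2+10\}.
\]

\begin{lemma}\label{local}
There is an absolute constant $C_0$ with the following property. For each $M$ there are $k_0$ and $K_0$ such that, for all $k\ge k_0$ and all rational $R$,
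\begin{equation}
\int w(M+iy)\chi(y-y_k)\,dy\le2\pi\int\phi(\zeta-iy_k)\,d\mu+C_0\,\mu(iy_k+\Omega)+K_0\ln k . \label{loc}
\end{equation}
\end{lemma}

The proof is given in Appendix~\ref{Sec:local}. Fix a large $M$. Let $\mu_+$ be the restriction of $\mu$ to $y>0$, and let $|\mu_+|$ be its mass. We sum \eqref{loc} over $k_0\le k\le k_*=\lfloor L/\ln L\rfloor$.

Since $\chi$ is unimodal with maximum $1$, the sum $\sum_{k\in\mathbb Z}\chi(y-y_k)$ differs by at most $1$ from $N=2\sqrt2M^2/\pi^2$. On $I=[y_{k_0}+M^2,\,y_{k_*}-M^2]$ only our values of $k$ contribute to it. Each point lies in $O(N)$ of the rectangles $iy_k+\Omega$, and $\phi\le(1+O(M^{-2}))(M-|x|)_+\chi$. After division by $N-1$ we obtain
\begin{equation}
\int_Iw(M+iy)\,dy\le2\pi\int(M-|x|)_+\,d\mu_++C|\mu_+|+O(L), \label{up}
\end{equation}
where $C$ does not depend on $M$.

For the opposite estimate, let $G$ be the Green function of the half-plane $x>b$. The minimum principle in the quadrant $x>b$, $y>0$ gives
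\[
w(\zeta)+\int_{x'>b}G(\zeta,\zeta')\,d\mu_+(\zeta')\ge\frac{2L}\pi\arctan\frac{x-b}y .
\]
Since $\int_{\mathbb R}G(M+iy,\zeta')\,dy=2\pi\min(M-b,x'-b)$ and $\ln k_*\sim\ln L$, integration over $I$ yields
\begin{equation}
\int_Iw(M+iy)\,dy\ge\frac2\pi(M-b-o(1))L\ln L-2\pi\int\min(M,x_+)\,d\mu_+ . \label{down}
\end{equation}
Now $(M-|x|)_++\min(M,x_+)\le M$. So \eqref{up} and \eqref{down} imply
\[
\frac2\pi(M-b-o(1))L\ln L\le(2\pi M+C)\,|\mu_+| .
\]
Applying this to $\overline{R(\bar z)}$ gives the same bound for the mass in $y<0$. The two masses add up to at most $2n$. Letting first $L$ and then $M$ tend to infinity proves \eqref{lower}. Consequently
\begin{equation}
E_n\ge\exp[-(\pi^2+o(1))\,n/\ln n]. \label{En}
\end{equation}

\subsection{The approximants attain the bound}

We return to the notation of Sec.~\ref{Sec:construct}, with $L=10n/\ln n$. By \eqref{err} and Lemma \ref{sing},
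\begin{equation}
E_{j+\lceil CL\rceil}\le\|f-R_j\|\le40\,n\,\sigma_{j+1}+Ce^{-L},\qquad0\le j\le n. \label{chain}
\end{equation}
By \eqref{En}, the left side is at least $\exp[-(\pi^2j+o(n))/\ln n]$, uniformly in $j$. The term $Ce^{-L}$ is negligible because $10>\pi^2$. Hence
\[
\ln(1/\sigma_j)\le(\pi^2j+o(n))/\ln n,\qquad1\le j\le n .
\]
Write $\sigma_n=\exp(-an/\ln n)$, where $a\ge-o(1)$. Monotonicity gives also $\ln(1/\sigma_j)\le an/\ln n$ for $j\le n$. If $a\le\pi^2$, we sum the smaller of the two bounds over $j$ and compare with \eqref{prod}:
\[
\pi\theta\le\int_0^1\min(\pi^2x,a)\,dx+o(1)=\frac{\pi^2}2-\frac{(\pi^2-a)^2}{2\pi^2}+o(1).
\]
In every case $a\ge\pi^2-\sqrt{\pi^3(\pi-2\theta)}-o(1)$. Then \eqref{chain} gives
\begin{equation}
\|f-R_n\|\le\exp\Big[-\Big(\pi^2-\sqrt{\pi^3(\pi-2\theta)}-o(1)\Big)\frac n{\ln n}\Big],\qquad\deg R_n\le n+O\Big(\frac n{\ln n}\Big).
\end{equation}
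For a prescribed degree we reduce $n$ by $O(n/\ln n)$, which does not affect the rate. Letting $\theta$ tend to $\pi/2$ sufficiently slowly completes the proof of Theorem \ref{main}.

\subsection{Dependence on the connecting parameter}

The construction uses the rational numbers $a_l$ and the values of $f$ on a contour of length $O(L)$. Lemma \ref{sing} depends on the weights only through $\sum|m_l|\le C$. All estimates therefore survive if the values of $f$ have conjugate-symmetric errors of size $e^{-2L}$.

Near the origin the regular solution depends analytically on the connecting parameter, and along the rest of the contour $f$ is bounded. By Gronwall's inequality, an error $\delta$ in $k_s$ changes the contour values by at most $\delta e^{CL}$, as long as this quantity is small. So, for each fixed $\theta$, $O(L)$ correct digits of $k_s$ suffice. No comparison with a reference solution and no scan of truncation orders is involved.

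\section{Summary and conclusion}
\label{Sec:summary}

We have constructed rational solutions of the vortex equation with arbitrarily high precision on the whole half-line, for every winding number. Their error is $\exp[-(\pi^2+o(1))n/\ln n]$, and the constant $\pi^2$ cannot be improved. In particular, no choice of truncation orders makes two-point Pad\'e approximants converge geometrically in the uniform norm, even with the exact connecting parameter. The branch points responsible for this limit also show that the profile is not an algebraic combination of the special functions listed in Sec.~\ref{Sec:results}.

The results are asymptotic. The proof gives no explicit bound on the $o(1)$ term, and we make no numerical claim at a particular degree. Whether the two-point Pad\'e approximants themselves converge is not decided here.

\appendix

\section{Proof of the local inequality}
\label{Sec:local}

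Subharmonic functions are identified when they agree outside a polar set. We use the following consequence of the theorem of Eremenko, Fuglede and Sodin \cite{EFS}.

\medskip\noindent
(EFS) \emph{If finitely many subharmonic functions in a plane domain have subharmonic pairwise minima, then the minimum of all of them is subharmonic.}
\medskip

We also use three standard facts \cite{Potential}. A sequence of subharmonic functions on a connected domain, locally bounded above, has a subsequence which converges in $L^1_{\rm loc}$ or tends locally uniformly to $-\infty$. In the first case, integrals against a bounded density on a compact segment converge too, because such a density has a continuous potential. Finally, almost every circle with a given center avoids a given polar set, and a given subharmonic function is finite and continuous on almost every such circle.

\paragraph*{Step 1: passage to a limit.}
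Put $C_0=C_*+1$, where $C_*$ is the absolute constant found in Step 5. If Lemma \ref{local} fails for some $M$, then for each $\nu=1,2,\dots$ there are $k\ge\nu$ and $R$ violating \eqref{loc} with $K_0=\nu$. We use the variable $t=\zeta-iy_k$ and set $\lambda=\mu(\Omega)+\nu\ln k$. Thus $\lambda\to\infty$ and $\ln k=o(\lambda)$.

Let $h$ be the least harmonic majorant of $\ln\max(|P|,|Q|)$ in $\Omega$, and define
\[
U_\nu=\frac{\ln\max(|P|,|Q|)-h}\lambda,\qquad q_\nu=\frac{\ln|Q|-h}\lambda,\qquad u_\nu=\frac{\ln|P-fQ|-h}\lambda .
\]
By Lemma \ref{wall}, on each compact subset of the universal cover of $\Omega\setminus\mathcal P$ the function $u_\nu$ is defined for large $\nu$, and $\max(u_\nu,q_\nu)=U_\nu+o(1)$. The function $-U_\nu$ is a Green potential of mass at most $1$, so it is bounded in $L^1$.

Along a subsequence, $\mu/\lambda\to\mu_\infty$ vaguely in $\Omega$, and the three functions have limits $U,q,u$ with $\max(u,q)=U\not\equiv-\infty$. The failure of \eqref{loc} gives, on the original sheet,
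\begin{equation}
\liminf_\nu\int(U_\nu-u_\nu)(M+iy)\chi(y)\,dy\ge2\pi\int\phi\,d\mu_\infty+C_*\mu_\infty(\Omega)+1 . \label{fail}
\end{equation}
If $q\equiv-\infty$, then $u=U$ and the left side vanishes, which is impossible. So $q\not\equiv-\infty$ and $\Delta(U+q)=2\pi\mu_\infty$.

\paragraph*{Step 2: comparison of the sheets.}
Above a small disc in $\Omega\setminus\mathcal P$, denote the countably many branches of $f$ by $f_j$, and those of $u$ by $u_j$. The difference $f_i-f_j$ solves a linear second order equation whose coefficients are bounded on compact sets, uniformly in large $\nu$. Let $\delta_{ij}$ be the norm of its Cauchy data at one point. After a diagonal extraction,
\[
-\lambda^{-1}\ln\delta_{ij}\to d_{ij}\in[0,\infty].
\]
When $\delta_{ij}\neq0$, the functions $(f_i-f_j)/\delta_{ij}$ form a normal family with no identically zero limit. Hence $\lambda^{-1}\ln|f_i-f_j|\to-d_{ij}$, in $L^1_{\rm loc}$ if $d_{ij}$ is finite and locally uniformly otherwise. For the same reason, $d_{ij}$ is unchanged when both branches are continued along the same path.

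The identity $(P-f_iQ)-(P-f_jQ)=(f_j-f_i)Q$ now shows that
\begin{equation}
\text{the two largest of }\ u_i,\quad u_j,\quad q-d_{ij}\ \text{ are equal.} \label{ultra}
\end{equation}
This holds almost everywhere, and hence everywhere, since the pairwise maxima are subharmonic. By Lemma \ref{wall}(ii) and $\ln k=o(\lambda)$, we have $d_{ij}=0$ when the two sheets differ by one turn around a point of $\mathcal P$. In particular $u\not\equiv-\infty$.

\paragraph*{Step 3: a single-valued function.}
We claim that $q+\min(u_i,u_j)$ is subharmonic. If $d_{ij}=\infty$, then $u_i=u_j$ and this is clear. Otherwise let $v_1,v_2,v_3$ be the three functions in \eqref{ultra}, and let $V$ be their maximum. The functions $V+v_l$ have the subharmonic pairwise minima $v_l+v_{l'}$. By (EFS), their minimum
\[
v_1+v_2+v_3-V=q-d_{ij}+\min(u_i,u_j)
\]
is subharmonic, which proves the claim.

A second application of (EFS) shows that the minimum of any finite number of the functions $q+u_j$ is subharmonic. Their decreasing limit $F=q+\inf_ju_j$ is subharmonic or identically $-\infty$. It is single-valued on $\Omega\setminus\mathcal P$. Since $F\le0$, it extends across $\mathcal P$.

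\paragraph*{Step 4: the effect of branching.}
Take $t_0\in\mathcal P$ with $|t_0|\le M^2+3$. For almost every $r\in(0,1)$, the circle $|t-t_0|=r$ avoids all the exceptional polar sets, and $U,q,u$ are finite and continuous on it and on its lifts. For each lift $j$ of the path $\vartheta\mapsto t_0+re^{i\vartheta}$, $\vartheta\in\mathbb R$, consider the open set $O_j=\{\vartheta:u_j<q\}$. By \eqref{ultra}, $O_i=O_j$ if $d_{ij}>0$, and $O_i\cap O_j=\emptyset$ if $d_{ij}=0$.

If these sets covered $\mathbb R$, one of them would equal $\mathbb R$ by connectedness. The same would then hold for that lift shifted by $2\pi$. But these two lifts have $d_{ij}=0$, so their sets are disjoint. Therefore the circle contains a point $t_r$ at which all $u_j\ge q$. There all $u_j=U$, and $F=U+q$.

In particular $F\not\equiv-\infty$. The function $W=U+q-F$ satisfies
\begin{equation}
W\ge U-u_j\ge0,\qquad\Delta W\le2\pi\mu_\infty,\qquad W(t_r)=0 . \label{W}
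\end{equation}

\paragraph*{Step 5: the contradiction.}
Let $\mathcal G$ be the Green potential of $\mu_\infty$ in the disc $D=\{|t-t_0|<5\}\subset\Omega$. Then $\Psi=W+\mathcal G$ is nonnegative and superharmonic in $D$. Any such function obeys
\[
\int_{-3}^3\Psi(t_0+iy)\,dy\le C\inf_{|t-t_0|<1}\Psi
\]
with an absolute constant. Indeed, by the Riesz decomposition it suffices to check positive harmonic functions and Green kernels. For these it follows from Harnack's inequality and the integrability of the logarithm.

Since $\Psi(t_r)=\mathcal G(t_r)$ for almost every $r$, the infimum is at most
\[
\int_0^1dr\int_D\ln\frac{10}{\big|r-|t'-t_0|\big|}\,d\mu_\infty(t')\le C\mu_\infty(D).
\]
The segments $t_0+i[-3,3]$ cover $i[-M^2,M^2]$, and each point lies in at most three of the discs. So
\begin{equation}
\int_{-M^2}^{M^2}W(iy)\,dy\le C\mu_\infty(\Omega). \label{axis}
\end{equation}

The function $\phi$ is harmonic in each half of its supporting rectangle. Its distributional Laplacian has density $\chi$ on the sides $x=\pm M$, a nonnegative density on the sides $y=\pm M^2$, and density $-2\cosh(\alpha M)\chi$ on $x=0$. Mollification justifies the identity $\int W\Delta\phi=\int\phi\,\Delta W$. With \eqref{W}, \eqref{axis} and $\alpha M\le\pi/2$, it gives
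\[
\int W(M+iy)\chi(y)\,dy\le2\pi\int\phi\,d\mu_\infty+C_*\mu_\infty(\Omega)
\]
for an absolute constant $C_*$. The left side of \eqref{fail} equals $\int(U-u)(M+iy)\chi(y)\,dy$, and $U-u\le W$. This contradicts \eqref{fail} and proves Lemma \ref{local}.

\end{document}
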